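\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\pp}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}
\title{Free resolutions and postulation of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H50}

\begin{abstract}
Chiantini, Chiarli and Greco bounded from below the postulation of the nodes
of a general plane projection of a smooth space curve lying on no surface of
low degree. We give a short proof of their theorem from textbook facts. The
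growth estimate for linear series on which it rests is obtained by cutting a
free resolution in two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $C\subset\pp^3$ be a smooth connected curve of degree $d$, and let $N$ be
the set of nodes of a general projection of $C$ to the plane. By the theory of
adjoints, the Hilbert function $h_N$ records the dimensions of all multiples
of the hyperplane series of $C$, hence also its genus and its speciality.

Assume that no surface of degree less than $s$ contains $C$. The main theorem
of Chiantini, Chiarli and Greco (\cite{CCG}, Theorem 4.2) says that the first
difference $\partial h_N$ is then bounded below, in every degree, by an
explicit {\it minimal node function}. Their proof combines two earlier growth
estimates for linear series. One is of Castelnuovo type and comes from
\cite{CGN}. The other, which holds the real difficulty, is the Descent Lemma
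of Chiantini and Ciliberto (\cite{CC}, Theorem 2.3). It is deduced in
\cite{CC} from a further result, due to Chiantini, Ciliberto and Di Gennaro,
on families of linear systems in a moving plane. The related genus bound of
Halphen, Gruson and Peskine \cite{GP} has since been reproved by tilt
stability \cite{MS}, but we know of no other route to the theorem of
\cite{CCG}.

Our purpose is to prove this theorem in full, both estimates included, by a
short direct argument. The new point is the proof of the Descent Lemma. The
module of sections of a line bundle $L$ on $C$ has a free resolution of length
two, whose dual resolves the module of sections of $\omega_C\otimes L^{-1}$.
We split the middle term by degree. Each half defines a sheaf on $\pp^3$, the
first mapping onto $L$ and the second onto $\omega_C\otimes L^{-1}$. At the
generic point of $C$ one sees that either the torsion of the first sheaf is
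supported on a surface through $C$, or one of the two maps kills the torsion.
Restriction to a line turns these three cases into the three alternatives of
the Descent Lemma. This argument needs no family of planes, no uniform
position and no lifting of curves to surfaces.

Splitting a resolution by degree in order to detect a hypersurface is a
familiar idea for points in the plane and for arithmetically Cohen-Macaulay
curves, where one looks for a block of zeros in the Hilbert-Burch matrix (see
\cite{S}, \cite{E}, and compare \cite{GP}, \cite{D}). Here no such block is
required: duality takes its place.

Section 1 recalls the classical facts we use and proves the Castelnuovo
estimate. Section 2 proves the Descent Lemma, in a symmetric form (Theorem
\ref{descent}). In Section 3 we define minimal node functions and deduce the
lower bound (Theorem \ref{main}).

\section{Preliminaries and classical results}

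The ground field $k$ is algebraically closed of characteristic zero.
Throughout, $C\subset\pp^3$ is a smooth connected non-degenerate curve of
degree $d$ and genus $g$, and $n:=h^0(\OO_C(1))-1$. We fix a general
projection $\pi:C\to C_0\subset\pp^2$. We write $N$ for the reduced set of
nodes of $C_0$, $h_N$ for its Hilbert function, and $\alpha$ for the least
degree of a plane curve through $N$.

For a numerical function $f$ we put $\partial f(j):=f(j)-f(j-1)$. For a line
bundle $L$ on $C$ we put
$$
h_L(j):=h^0(L(j)),\qquad H^0_*(L):=\bigoplus_{j\in\ZZ}H^0(L(j)),\qquad
L':=\omega_C\otimes L^{-1}.
$$
Riemann-Roch and Serre duality give $\partial h_{L'}(j)=d-\partial h_L(1-j)$,
whence
\begin{equation}\label{dual}
\partial h_{L'}(0)=d-\partial h_L(1),\qquad
\partial^2h_{L'}(1)=\partial^2h_L(1).
\end{equation}

\begin{rem}\label{adjoints}
The adjunction formula for a nodal plane curve reads
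$\pi_*\omega_C\cong\II_{N/C_0}(d-3)$ (see \cite{ACGH}, Appendix A). Hence the
sequence $0\to\OO_{\pp^2}(-d)\to\II_N\to\II_{N/C_0}\to0$ gives
\begin{equation}\label{adj}
h^0(\II_N(j))=h^0(\omega_C(j+3-d))=h^1(\OO_C(d-3-j))\quad\text{for } j<d.
\end{equation}
In particular $\alpha\le d-2$. Set $w(m):=h^0(\OO_C(m))-h^0(\OO_C(m-1))$.
Taking differences in (\ref{adj}) and using Riemann-Roch, we get
\begin{equation}\label{nodes}
w(d-2-j)=d-j-1+\partial h_N(j)\quad\text{for } 0\le j<d.
\end{equation}
\end{rem}

\begin{rem}\label{resolution}
Let $S:=k[x_0,\dots,x_3]$ and consider the finitely generated $S$-module
$M:=H^0_*(L)$.

(i) Let $x,y$ be linear forms with no common zero on $C$. Taking sections in
the Koszul sequence $0\to L(-2)\to L(-1)^{\oplus2}\to L\to0$ and in its twists
shows that $x,y$ is an $M$-regular sequence. So $M/(x,y)M$ has Hilbert
function $\partial^2h_L$.

(ii) By (i) and the Auslander-Buchsbaum formula, there is a graded free
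resolution
$$
0\to F_2\to F_1\to F_0\to M\to0 .
$$

(iii) Graded local duality (\cite{BH}, Theorem 3.6.19) and Serre duality give
$\Ext^2_S(M,S(-4))\cong\bigoplus_jH^1(L(-j))^*\cong H^0_*(L')$. Thus, with
$F^\vee:=\Hom_S(F,S(-4))$, we have a graded presentation
$$
F_1^\vee\to F_2^\vee\to H^0_*(L')\to0 .
$$
A basis element of $F$ of degree $a$ corresponds to one of $F^\vee$ of degree
$4-a$.
\end{rem}

We close with the estimate of Castelnuovo type (compare \cite{CC}, Proposition
2.4, and \cite{CGN}, Theorem 5.1). We prove it with the pencil used in Petri's
analysis of canonical curves (\cite{ACGH}, Ch.~III, \S3).

\begin{lemma}\label{castelnuovo}
If $h^0(L)>0$ and $h^1(L)>0$, then $\partial^2h_L(1)\ge n-1$.
\end{lemma}

\begin{proof}
Embed $C$ in $\pp^n$ by $|\OO_C(1)|$. The General Position Theorem
(\cite{ACGH}, Ch.~III, \S1) says that a general hyperplane cuts $d$ distinct
points, any $n$ of which are independent. Hence, if $Q$ is a sum of $n-1$
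general points, $G:=\OO_C(1)(-Q)$ defines a base point free pencil. The
sequence $0\to L\otimes G^{-1}\to L^{\oplus2}\to L\otimes G\to0$ gives
$$
2h^0(L)\le h^0(L\otimes G)+h^0(L\otimes G^{-1}).
$$
Since $L$ and $L'$ are effective, $L(1)$ and $L'(1)$ have at least $n+1$
independent sections, so $Q$ imposes independent conditions on both. For
$L(1)$ this means $h^0(L\otimes G)=h^0(L(1))-(n-1)$. For $L'(1)$ it means, by
Riemann-Roch, $h^0(L\otimes G^{-1})=h^0(L(-1))$. Substituting gives the claim.
\end{proof}

\section{Free resolutions and Halphen conditions}

We now relate the growth of $h_L$ to the surfaces containing $C$. The tool is
the sheaf obtained from a presentation of $H^0_*(L)$ by forgetting the
relations of high degree.

\begin{lemma}\label{line}
Let $L$ be a line bundle on $C$ and set $c:=\partial^2h_L(1)$. Let
$A\oplus B\to F\to H^0_*(L)\to0$ be a finite graded free presentation, with
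$A$ generated in degrees $\le2$ and $B$ generated in degrees $\ge2$. Let
$\cP:=\coker(\widetilde A\to\widetilde F)$, a sheaf on $\pp^3$, and let $\cT$
be its torsion subsheaf. Then:
\begin{itemize}
\item[(a)] every integral surface in the support of $\cT$ has degree $\le c$;
\item[(b)] if the natural map $\cP\to L$ kills $\cT$, then
$\partial h_L(0)\le\binom c2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a general plane $H=\{x=0\}$ and a general line $\Lambda=\{x=y=0\}$ in it;
subscripts will denote restrictions. Then $\Lambda$ misses $C$, and
$\cT_\Lambda$ has finite support.

The torsion-free sheaf $\cE:=\cP/\cT$ embeds in a sum of line bundles. Since
$H$ avoids the associated points of the cokernel, $\cE_H$ embeds in a sum of
line bundles on $H$, and in the same way so does $\cE_\Lambda$ on $\Lambda$.
In particular $x$ is injective on $\cE$ and $y$ is injective on $\cE_H$, so
the sequence $0\to\cT_\Lambda\to\cP_\Lambda\to\cE_\Lambda\to0$ is exact.

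As $B$ is zero in degree $1$, Remark \ref{resolution}(i) shows that the
cokernel of
$H^0(\widetilde A_\Lambda(1))\to H^0(\widetilde F_\Lambda(1))$ has dimension
$c$. Moreover $\widetilde A_\Lambda(1)$ is a sum of line bundles of degrees
$\ge-1$, so its image in $\widetilde F_\Lambda(1)$ has no $H^1$. Hence that
cokernel maps onto $H^0(\cP_\Lambda(1))$, and
\begin{equation}\label{count}
h^0(\cT_\Lambda)+h^0(\cE_\Lambda(1))=h^0(\cP_\Lambda(1))\le c .
\end{equation}

(a) Such a surface, of degree $\sigma$, meets $\Lambda$ in $\sigma$ distinct
points of the support of $\cT_\Lambda$. So $\sigma\le c$ by (\ref{count}).

(b) The surjection $H^0(\widetilde F)\to H^0(L)$ now factors through
$H^0(\cE)$. So the image of $H^0(L)\to H^0(L_H)$, which has dimension
$\partial h_L(0)$, lies in the image of $H^0(\cE_H)$. For a vector bundle on a
line, each twist by $\OO(-1)$ lowers $h^0$ by at least one, until it vanishes.
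Hence (\ref{count}) gives $h^0(\cE_\Lambda(-i))\le\max\{c-1-i,0\}$ for
$i\ge0$. Since $h^0(\cE_H(-i))=0$ for $i\gg0$, the sequences
$0\to\cE_H(-i-1)\to\cE_H(-i)\to\cE_\Lambda(-i)\to0$ yield
\[
\partial h_L(0)\le h^0(\cE_H)\le\sum_{i\ge0}h^0(\cE_\Lambda(-i))\le\binom c2 .
\qedhere
\]
\end{proof}

The next lemma, which we shall apply at the generic point of $C$, compares
this construction for $L$ and for $L'$. A star denotes $\Hom_R(-,R)$.

\begin{lemma}\label{local}
Let $R$ be a regular local ring of dimension two with residue field $\kappa$,
and let
$$
0\to F_2\xrightarrow{\ \psi\ }A\oplus B\xrightarrow{\ \varphi\ }F_0\to\kappa\to0
$$
be exact, with $F_0,A,B,F_2$ free of finite rank. Set $P:=F_0/\varphi(A)$ and
$P':=F_2^*/\psi^*(B^*)$. Assume that the torsion $T$ of $P$ has finite length
and maps onto $\kappa$. Then the natural map
$P'\to\coker\psi^*=\Ext^2_R(\kappa,R)$ kills the torsion of $P'$.
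\end{lemma}

\begin{proof}
The kernel $U$ of $T\to\kappa$ has finite length and $R$ has depth two, so
$\Ext^1_R(U,R)=0$. Therefore the composition
$$
\Ext^2_R(\kappa,R)\xrightarrow{\ \rho\ }\Ext^2_R(P,R)\to\Ext^2_R(T,R)
$$
is injective, and so is $\rho$.

Put $Z:=\psi^{-1}(A)$. Since $R$ has global dimension two, the subcomplex
$0\to Z\to A\to F_0$ is a free resolution of $P$. Thus $\rho$ is induced by
the restriction $F_2^*\to Z^*$.

Now let $u\in F_2^*$ represent a torsion element of $P'$. Then
$fu=\lambda\circ\psi$ for some non-zero $f\in R$ and some linear form
$\lambda$ on $A\oplus B$ which vanishes on $A$. Hence $u$ vanishes on $Z$. So
the class of $u$ in $\Ext^2_R(\kappa,R)$ lies in $\ker\rho=0$.
\end{proof}

\begin{thm}\label{descent}
Let $L$ be a line bundle on $C$ and set $c:=\partial^2h_L(1)$. Then at least
one of the following holds:
\begin{itemize}
\item[(i)] $C$ lies on a surface of degree $\le c$;
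\item[(ii)] $\partial h_L(0)\le\binom c2$;
\item[(iii)] $\partial h_L(1)\ge d-\binom c2$.
\end{itemize}
\end{thm}

\begin{proof}
In the resolution of Remark \ref{resolution} write $F_1=A\oplus B$, with $A$
generated in degrees $\le2$ and $B$ in degrees $\ge2$. Then $B^\vee$ is
generated in degrees $\le2$ and $A^\vee$ in degrees $\ge2$. So Lemma
\ref{line} applies to both
$$
\cP:=\coker(\widetilde A\to\widetilde F_0)\to L,\qquad
\cP':=\coker(\widetilde{B^\vee}\to\widetilde{F_2^\vee})\to L',
$$
with the same $c$, by (\ref{dual}). Let $\cT$ and $\cT'$ be the torsion
subsheaves of $\cP$ and $\cP'$.

Let $\eta$ be the generic point of $C$. The ring $\OO_{\pp^3,\eta}$ is regular
of dimension two, and $L_\eta$ is isomorphic to its residue field. Moreover a
map to $L$ or to $L'$ is zero as soon as it is zero at $\eta$.

Assume that (i) and (ii) fail. By Lemma \ref{line}(a) the support of $\cT$
contains no surface through $C$, so $\cT_\eta$ has finite length. By Lemma
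\ref{line}(b) the map $\cT\to L$ is non-zero, so $\cT_\eta\to L_\eta$ is onto.
Then Lemma \ref{local} shows that $\cT'\to L'$ is zero. Now Lemma
\ref{line}(b) gives $\partial h_{L'}(0)\le\binom c2$, which is (iii) by
(\ref{dual}).
\end{proof}

\begin{rem}
Suppose that $h^0(\II_C(t-1))=0$ and
$\binom{t-1}2<\partial h_L(0)<d-\binom t2$. If $c\le t-1$, all three
alternatives fail; hence $c\ge t$. This is the Descent Lemma as stated in
\cite{CC}. The proofs of this section do not use the assumption on the
characteristic.
\end{rem}

\begin{ex}
Let $C$ be a complete intersection of type $(a,b)$, with $a\le b$, and let
$L=\OO_C(m)$, with the Koszul resolution. The three ways of splitting the two
equations give the three alternatives.

For $0\le m\le a-2$ we may take $A=0$; then $\cP=\OO_{\pp^3}(m)$, $c=m+2$, and
(ii) is an equality. For $a-2\le m\le b-2$ we may take $\cP=\OO_X(m)$, where
$X\supset C$ is a surface of degree $a=c$. For $b-2\le m\le a+b-4$ we may take
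$B=0$, and (iii) is an equality.
\end{ex}

\section{Minimal node functions and postulation of nodes}

We recall the function which gives the bound.

\begin{defn}[\cite{CCG}, Definition 4.1]\label{mnf}
Let $s\ge2$. Define $\overline\Delta$ on $[0,d-3]$ by
$\overline\Delta(d-3):=n-2$ and, for $d-3\ge j\ge1$,
$$
\overline\Delta(j-1):=\overline\Delta(j)+\max\{t_j-1,\;n-2\},
$$
where $t_j$ is the largest integer $i\le s$ such that
$$
\binom{i-1}2<d-j-1+\overline\Delta(j)<d-\binom i2,
$$
and $t_j:=-\infty$ if there is none.\footnote{The recursion is printed in
\cite{CCG} as starting from $j=d-4$, which would leave $\overline\Delta(d-4)$
undefined. The proofs and examples there start from $j=d-3$, as we do.}
The {\it minimal node function} with respect to $d,s,n,\alpha$ is
$$
\Delta(j):=\begin{cases}
j+1&\text{if }0\le j\le\alpha-1,\\
\overline\Delta(j)&\text{if }\alpha\le j\le d-3,\\
0&\text{otherwise.}
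\end{cases}
$$
\end{defn}

\begin{thm}[\cite{CCG}, Theorem 4.2]\label{main}
Let $s\ge2$, and assume that the smooth connected curve $C\subset\pp^3$ of
degree $d$ is contained in no surface of degree less than $s$. Then
$\partial h_N(j)\ge\Delta(j)$ for every $j\in\ZZ$, where $\Delta$ is the
minimal node function with respect to $d,s,n,\alpha$.
\end{thm}

\begin{proof}
We have $\partial h_N\ge0$ everywhere, and $\partial h_N(j)=j+1$ for
$0\le j<\alpha$. So only the range $\alpha\le j\le d-3$ needs an argument, and
there we use descending induction. Since $w(1)=n$, formula (\ref{nodes}) gives
$\partial h_N(d-3)=n-2=\overline\Delta(d-3)$.

Let $\alpha<j\le d-3$ and assume $\partial h_N(j)\ge\overline\Delta(j)$. Set
$$
m:=d-2-j,\qquad v:=d-j-1+\overline\Delta(j),\qquad t:=t_j .
$$
By (\ref{nodes}) the assumption reads $w(m)\ge v$, and the inequality to be
proved at $j-1$ reads
$$
w(m+1)\ge v+\max\{t,\;n-1\}.
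$$
Take $L:=\OO_C(m)$, so that $\partial h_L(0)=w(m)$, $\partial h_L(1)=w(m+1)$
and $c:=\partial^2h_L(1)=w(m+1)-w(m)$. We have $h^0(L)>0$, and
$h^1(L)=h^0(\II_N(j-1))>0$ by (\ref{adj}). Hence $c\ge n-1$ by Lemma
\ref{castelnuovo}, and $w(m+1)\ge v+n-1$.

Suppose now that $w(m+1)<v+t$. Then $0\le c\le t-1<s$, and the definition of
$t$ gives
\begin{gather*}
w(m)\ge v>\binom{t-1}2\ge\binom c2,\\
w(m+1)\le v+t-1<d-\binom{t-1}2\le d-\binom c2 .
\end{gather*}
So all three alternatives of Theorem \ref{descent} fail, a contradiction.
\end{proof}

The last step runs parallel to the numerical comparison in \cite{CC}, Theorem
3.4. As in \cite{CCG}, Corollaries 4.4 and 4.5, one obtains at once bounds for
the genus and for $\alpha$.

\begin{corol}\label{genus}
Under the assumptions of Theorem \ref{main}:
\begin{itemize}
\item[(i)] $g\le\binom{d-1}2-\sum_j\Delta(j)$, with equality if and only if
$\partial h_N=\Delta$;
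\item[(ii)] if $\alpha\le d-3$, then $\overline\Delta(\alpha)\le\alpha$.
\end{itemize}
\end{corol}

\begin{proof}
The number of nodes is $\sum_j\partial h_N(j)=\binom{d-1}2-g$, which gives
(i). For (ii), note that
$\partial h_N(\alpha)=\alpha+1-h^0(\II_N(\alpha))\le\alpha$.
\end{proof}

\begin{rem}
Since $\overline\Delta$ is decreasing, Corollary \ref{genus}(ii) bounds
$\alpha$ from below. It therefore bounds from above the index of speciality of
$C$, which equals $d-3-\alpha$ by (\ref{adj}). For curves attaining equality
in Theorem \ref{main}, among them complete intersections and Halphen curves,
see \cite{CCG}, Sections 4 and 5.
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
{\it Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[BH]{BH} W. Bruns, J. Herzog, {\it Cohen-Macaulay rings}, revised
edition, Cambridge University Press, 1998.

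\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, {\it Towards a Halphen theory of
linear series on curves}, Trans. Amer. Math. Soc. {\bf 351} (1999),
2197--2212.

\bibitem[CCG]{CCG} L. Chiantini, N. Chiarli, S. Greco, {\it Halphen conditions
and postulation of nodes}, arXiv:math/0407169.

\bibitem[CGN]{CGN} N. Chiarli, S. Greco, R. Notari, {\it Postulation of
adjoint ideals and geometry of projective curves}, in: Algebra, arithmetic and
geometry with applications, Springer, 2004.

\bibitem[D]{D} E. D. Davis, {\it Complete intersections of codimension $2$ in
$\pp^r$: the Bezout-Jacobi-Segre theorem revisited}, Rend. Sem. Mat. Univ.
Politec. Torino {\bf 43} (1985), 333--353.

\bibitem[E]{E} Ph. Ellia, {\it Arithmetically Cohen-Macaulay space curves
reloaded}, arXiv:1111.5722.

\bibitem[GP]{GP} L. Gruson, C. Peskine, {\it Genre des courbes de l'espace
projectif}, Lecture Notes in Math. {\bf 687}, Springer, 1978, 31--59.

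\bibitem[MS]{MS} E. Macr\`{\i}, B. Schmidt, {\it Derived categories and the
genus of space curves}, arXiv:1801.02709.

\bibitem[S]{S} T. Sauer, {\it Smoothing projectively Cohen-Macaulay space
curves}, Math. Ann. {\bf 272} (1985), 83--90.

\end{thebibliography}

\end{document}
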